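# Particle characterization from THz extinction without a known refractive index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sizing particles from an extinction spectrum usually requires the refractive index or an assumed form of the size distribution. We prove within exact Mie theory that neither is needed for dielectric spheres. One spectrum, on any frequency interval, determines the entire size distribution together with a constant complex refractive index. The index, mean radius and polydispersity obey a power-law error bound. For samples of finitely many spheres, uniqueness extends to unknown Debye and Lorentz dispersion.

## 1 Introduction

THz wavelengths are comparable to the grain sizes of powders and sands, so THz extinction carries information on these sizes. Born, Holldack and Sperl [1] obtained the mean radius of spheres from the first extinction maximum, and the polydispersity from the average slope of the spectrum. Their method needs the refractive index $m$, a band containing the first maximum, and a calibration that assumes Gaussian radii.

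Other methods relax some of these requirements. For known $m$, size distributions can be retrieved numerically [2,3]. Analytic inversions exist in the anomalous diffraction approximation [4–6], but there the extinction efficiency depends on radius $a$ and index only through $a(m-1)$, so the two cannot be separated. The index of a single sphere follows from angle-resolved amplitudes [7] or from spectral ripples [8]. For ensembles, Thomas et al. [9] fit an oscillator model of the index. The closest work is that of Gienger, Bär and Neukammer [10], who fit a dispersive index and a two-parameter size distribution by local optimization, using a separately measured concentration. To our knowledge, it has not been proved that extinction determines both an unknown index and a distribution of arbitrary form.

Here we prove this, with no knowledge of the concentration. The proof uses the strongly damped external resonances of a sphere. These are known for dielectric disks [11], and their location follows from Olver's asymptotics of Bessel functions [12]. We show that their ensemble average can be recovered from the spectrum and that, for lossless spheres, it has a profile independent of the material. The distribution then follows by Möbius inversion, a tool used for other physical inverse problems by Chen [13].

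We first derive the reconstruction, then bound its error, and then treat dispersion. The work is theoretical and contains no measurements or simulations.

## 2 Model

We consider homogeneous, independently scattering spheres. The measure $N$ counts particles per unit beam area by radius. It is positive, finite and nonzero, with compact support in $(0,\infty)$, and is otherwise arbitrary. Its moments $\mu_j=\int a^j\,dN$ give the mean radius and the polydispersity index,

$$\bar a=\mu_1/\mu_0,\qquad \mathrm{PDI}=100\,(\mu_0\mu_2/\mu_1^2-1)^{1/2}.$$

We call the permittivity $\varepsilon=m^2$ *dielectric* if $\operatorname{Re}\varepsilon>1$ and $\operatorname{Im}\varepsilon\ge0$. It is independent of frequency except in Theorem 3. The data are

$$E(k)=\int \pi a^2Q_e(ka)\,dN(a),\qquad k\in I, \tag{1}$$

where $k$ is the angular wavenumber and $I\subset(0,\infty)$ is any compact interval of positive length. An unknown constant factor in $E$ only rescales $N$.

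Let $\psi_n,\xi_n$ be the Riccati–Bessel functions and $f(x)=\psi_n(mx)$. The Mie coefficients [14] are

$$M_{n,\sigma}=\frac{f\psi_n'-\tau_\sigma f'\psi_n}{f\xi_n'-\tau_\sigma f'\xi_n},\qquad \tau_1=1,\quad\tau_2=1/\varepsilon. \tag{2}$$

They depend on $m$ only through $\varepsilon$. With $F=\sum_{n\ge1}(2n+1)(M_{n,1}+M_{n,2})$, the function $x^2Q_e(x)$ extends to complex $x$ as $W(x)=F(x)+\overline{F(\bar x)}$. We work with

$$G(k)=k^2E(k)/\pi=\int W(ka)\,dN(a).$$

We call $x\ne0$ a *resonance* if $x$ or $\bar x$ is a zero of a denominator in (2). As $n\to\infty$, the power series give, locally uniformly,

$$\psi_n=\frac{x^{n+1}}{(2n+1)!!}\,[1+O(1/n)],\qquad \xi_n=-i\,\frac{(2n-1)!!}{x^n}\,[1+O(1/n)].$$

The denominator is therefore $(f\xi_n/x)[-n-\tau_\sigma(n+1)+o(1)]$. On compact sets of $(x,\varepsilon)$ with $\varepsilon\ne0,-1$, only finitely many terms have poles and the remaining series converges uniformly. Thus $W$ is meromorphic, and a compact set free of resonances stays so under small changes of $\varepsilon$.

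There are no positive resonances when $\operatorname{Im}\varepsilon\ge0$. Indeed, the Wronskian gives $\operatorname{Im}(\xi_n'/\xi_n)>0$. Multiplying $f''=[n(n+1)/x^2-\varepsilon]f$ by $\bar f$ and integrating gives $\operatorname{Im}(\tau_\sigma f'/f)\le0$. If $f=0$, the denominator is clearly nonzero.

For dielectric $\varepsilon$, $W$ is also regular at the origin. With $\alpha=(\varepsilon-1)/(\varepsilon+2)$, its expansion is [14, Sect. 5.1]

$$W(x)=4\operatorname{Im}\alpha\;x^3+W_5x^5+\tfrac83\operatorname{Re}(\alpha^2)\,x^6+O(x^7). \tag{3}$$

Finally, put $\nu=n+\frac12$, $p(t)=\sqrt{1+t^2}$ and $\eta(t)=p+\log[t/(1+p)]$, so that $\eta'=p/t$. We use the Debye expansions of the modified Bessel functions [15, §10.41]:

$$I_\nu(\nu t)\simeq\frac{e^{\nu\eta}}{\sqrt{2\pi\nu p}},\qquad K_\nu(\nu t)\simeq\sqrt{\frac{\pi}{2\nu p}}\,e^{-\nu\eta},\qquad \frac{I_\nu'}{I_\nu}\simeq\frac pt,\qquad \frac{K_\nu'}{K_\nu}\simeq-\frac pt. \tag{4}$$

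The relative errors are $O(1/\nu)$, uniformly for $|\arg t|\le\pi/3$. Let $t_0\approx0.663$ be the positive zero of $\eta$, and put $p_0=p(t_0)$ and $c=2p_0/t_0\approx3.62$. The equation $\eta(t_0)=0$ is equivalent to $e^{-2p_0}=(p_0-1)/(p_0+1)$.

## 3 Results

**Theorem 1.** *The spectrum (1) on $I$ uniquely determines both the dielectric permittivity $\varepsilon$ and the distribution $N$.*

The proof rests on the resonances near the negative imaginary axis. The material enters their positions through two numbers,

$$R_1=\frac{p_m+p_0}{p_m-p_0},\qquad R_2=\frac{\varepsilon p_0+p_m}{\varepsilon p_0-p_m},\qquad p_m=\sqrt{1+\varepsilon t_0^2}.$$

**Lemma 1.** *For $\operatorname{Re}\varepsilon>1$ we have $\operatorname{Re}R_\sigma>0$, $dR_\sigma/d\varepsilon\ne0$, and*

$$\rho:=\frac{R_2}{R_1}=\frac{p_0p_m-1}{p_0p_m+1},\qquad e^{-2p_0}<|\rho|<1. \tag{5}$$

*The phases $\beta_\sigma=-\arg R_\sigma$ vanish for real $\varepsilon$ and lie in $(0,\pi/2)$ if $\operatorname{Im}\varepsilon>0$.*

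*Proof.* We have $\operatorname{Re}p_m>p_0$ and $|p_m/\varepsilon|<p_0$, so $\operatorname{Re}R_\sigma>0$. The sign of $\operatorname{Im}R_1$ is that of $-\operatorname{Im}p_m$. The sign of $\operatorname{Im}R_2$ is that of $\operatorname{Im}(p_m/\varepsilon)$. Both are negative if $\operatorname{Im}\varepsilon>0$, since then $0<\arg p_m<\arg\varepsilon$.

The $R_\sigma$ are Möbius functions of $p_m$ and $p_m/\varepsilon$, whose squares have the nonzero derivatives $t_0^2$ and $-(2+\varepsilon t_0^2)/\varepsilon^3$. The identities

$$(p_m\pm p_0)(p_0p_m\mp1)=t_0^2(\varepsilon p_0\pm p_m)$$

give the formula for $\rho$. Since $\operatorname{Re}(p_0p_m)>p_0^2>p_0$, we obtain $1>|\rho|>(p_0-1)/(p_0+1)$. ∎

**Lemma 2.** *Let $\operatorname{Re}\varepsilon>1$ and $H>0$. For large $T$, the resonances $x=-iw$ in the half-strip $\operatorname{Re}w>T$, $|\operatorname{Im}w|<H$ are exactly those of the points*

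$$w=\nu t_0+\frac{\log R_\sigma+i\pi\ell}{c}+o(1),\qquad \ell\equiv n+\sigma \pmod 2, \tag{6}$$

*that lie in it. Each belongs to a single coefficient and is a simple pole of $w\mapsto W(-iw)$ with residue $(\nu/c)[1+o(1)]$. It is holomorphic in $\varepsilon$, with $dw/d\varepsilon=c^{-1}\,d\log R_\sigma/d\varepsilon+o(1)$. The errors refer to $n\to\infty$ and are locally uniform in $\varepsilon$.*

*Proof.* Put $u=\sqrt w\,I_\nu(w)$ and $v=\sqrt w\,K_\nu(w)$. By the connection formulas [15, §10.27], $\psi_n(-iw)$ and $\xi_n(-iw)$ equal $u$ and $2[u+(-1)^nv/\pi]$ up to a common constant. Define

$$Y=\tau_\sigma\frac{d}{dw}\log u(mw),\qquad P_+=Y-\frac{v'}{v},\qquad P_-=Y-\frac{u'}{u}.$$

Then (2) becomes

$$M_{n,\sigma}=\frac{1}{2(1-X_{n,\sigma})},\qquad X_{n,\sigma}=(-1)^{n+1}\frac{v}{\pi u}\,\frac{P_+}{P_-}. \tag{7}$$

With $t=w/\nu$ and $y=\tau_\sigma p(mt)/p(t)$, the expansions (4) give

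$$\frac{v}{\pi u}=e^{-2\nu\eta(t)}[1+O(1/\nu)],\qquad P_\pm=\frac{p(t)}{t}\,[\,y\pm1+O(1/\nu)\,].$$

The function $y$ is continuous on $[0,\infty]$, with $y(\infty)^2=\varepsilon^{\pm1}\neq1$. The equation $y^2=1$ reads $(\varepsilon-1)t^2=0$ for $\sigma=1$ and $(\varepsilon-1)(1+\varepsilon+\varepsilon t^2)=0$ for $\sigma=2$. Its only solution is $\sigma=1$, $t=0$, where $y=+1$.

In the half-strip $|\arg t|\le H/T$. For large $T$ and $\nu$, continuity therefore gives $P_+\ne0$ and $|P_+/P_-|\ge1/C$. It also gives $|P_+/P_-|\le C$ whenever $|t|\ge t_0/2$. For the finitely many remaining $n$, the large-argument expansions give $P_\pm\to\tau_\sigma m\pm1\ne0$ and $X_{n,\sigma}\to0$.

Hence the denominators vanish at $x=-iw$ exactly where $X_{n,\sigma}=1$. At $x=+iw$ they are proportional to $u(mw)\,v\,P_+\ne0$. The conjugate term in $W$ thus contributes no resonance.

To locate the solutions of $X_{n,\sigma}=1$, note that $\eta'\ge1$ on the positive axis. So $\nu\eta(\operatorname{Re}w/\nu)$ has the sign of $\operatorname{Re}w-\nu t_0$ and at least its modulus. Replacing $\operatorname{Re}w$ by $w$ changes this quantity by at most $H(1+\nu/\operatorname{Re}w)$. If $\operatorname{Re}w<\nu t_0/2$, it follows that $|X_{n,\sigma}|>1$ for large $T$. Otherwise the change is bounded, and $X_{n,\sigma}=1$ forces $|w-\nu t_0|\le C$.

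For bounded $s$ we have, locally uniformly in $s$ and $\varepsilon$,

$$(-1)^{n+\sigma}X_{n,\sigma}(\nu t_0+s)\longrightarrow R_\sigma e^{-cs}. \tag{8}$$

Hurwitz's theorem gives simple zeros of $1-X_{n,\sigma}$ at the points (6), with derivative tending to $c$. By (7), the residue of $(2n+1)M_{n,\sigma}$ is $(\nu/c)[1+o(1)]$. Cauchy's estimate gives the derivative in $\varepsilon$.

Points (6) with the same $\sigma$ are separated. For different $\sigma$, the real parts of $cw$ differ by $2p_0j\pm\log|\rho|+o(1)$ with integer $j$. By (5), this stays away from zero. ∎

*Proof of Theorem 1.* The reconstruction has four steps.

*Continuation.* Let $a_{\min}$ and $a_{\max}$ be the ends of the support of $N$. The function $G$ is holomorphic outside the segments $\{z/a:a_{\min}\le a\le a_{\max}\}$, where $z$ runs over the resonances. These segments are radial and locally finite, and they avoid a disk about the origin.

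Their complement is connected. Any point of it can be moved slightly onto a ray that meets no segment between that point and the origin. The same holds for the union of the segments of two samples. By the identity theorem, two samples with equal spectra on $I$ have equal $G$ near the origin and almost everywhere in the plane.

*Averaging over resonances.* Take $\chi\in C_c^\infty(0,\infty)$ with $\int y\chi(y)\,dy=1$, and $\varphi\in C_c^\infty(\mathbb R)$. With $\kappa=ik$, define from the data

$$\Lambda(\varphi)=-\lim_{T\to\infty}\frac{4t_0p_0}{\pi T^2}\int_{\mathbb C}G(-i\kappa)\,\frac{\partial}{\partial\bar\kappa}\Big[\chi\Big(\frac{\operatorname{Re}\kappa}{T}\Big)\varphi(\operatorname{Im}\kappa)\Big]\,d^2\kappa .$$

On the support of the test function, the poles of $W(-ia\kappa)$ are simple by Lemma 2. They are therefore integrable, and we may exchange the integrals over $a$ and $\kappa$. Since $\partial_{\bar\kappa}(1/\kappa)=\pi\delta$, the inner integral is $-\pi$ times the sum of residues weighted by the test function.

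For fixed $a,\sigma,\ell$, the poles have $\operatorname{Im}\kappa\to(\pi\ell-\beta_\sigma)/(ca)$, and $\nu$ advances in steps of two. Their contribution is a Riemann sum,

$$\sum_\nu\frac{\nu}{ca}\,\chi\Big(\frac{\nu t_0}{aT}\Big)=\frac{aT^2}{4t_0p_0}\,[1+o(1)],$$

uniformly in $a$. Only finitely many $\ell$ contribute. Hence $\Lambda$ is the positive measure

$$\Lambda(\varphi)=\sum_{\sigma=1,2}\ \sum_{\ell\in\mathbb Z}\int a\,\varphi\Big(\frac{\pi\ell-\beta_\sigma}{ca}\Big)\,dN(a). \tag{9}$$

*The distribution.* Poisson summation gives $\Lambda(h)=(c/\pi)\int e^{2icbh}\,d\Theta(b)$ in the sense of tempered distributions, where

$$\int g\,d\Theta=\sum_{q\in\mathbb Z}\gamma_q\int g(qa)\,a^2\,dN(a),\qquad \gamma_q=e^{2iq\beta_1}+e^{2iq\beta_2}.$$

The data thus determine $\Theta$. On $(0,2a_{\min})$ it equals $\gamma_1a^2N$, with

$$\gamma_1=2e^{i(\beta_1+\beta_2)}\cos(\beta_1-\beta_2).$$

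The cosine is positive by Lemma 1. The phase of $\Theta$ near the lowest positive point of its support therefore gives $\beta_1+\beta_2\in[0,\pi)$.

If this sum is zero, both phases vanish. Otherwise the support of $\Lambda$ has a gap $(-h_-,h_+)$, with

$$h_-=\frac{\min\beta_\sigma}{ca_{\max}},\qquad h_+=\frac{\pi-\max\beta_\sigma}{ca_{\max}}.$$

Then $h_+-h_-=(\pi-\beta_1-\beta_2)/(ca_{\max})$ yields $a_{\max}$, and $h_-$ yields the two phases. All $\gamma_q$ are now known.

Since $\gamma_1\ne0$, there is a unique sequence $\gamma^*$ with $\sum_{d\mid q}\gamma_d^*\gamma_{q/d}=\delta_{q1}$ for $q\ge1$. For continuous $g$ with compact support in $(0,\infty)$, substitution gives

$$\int g(a)\,a^2\,dN(a)=\sum_{q\ge1}\gamma_q^*\int g(qb)\,d\Theta(b). \tag{10}$$

The sum is finite, and it determines $N$.

*The permittivity.* By (3), the Taylor coefficients of $G$ of orders three and six are $4\mu_3\operatorname{Im}\alpha$ and $\frac83\mu_6\operatorname{Re}(\alpha^2)$. The moments are now known. Moreover $\alpha=1-3/(\varepsilon+2)$ has positive real part. This fixes $\alpha$, and $\varepsilon=(1+2\alpha)/(1-\alpha)$. ∎

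For lossless spheres $\gamma_q=2$, and $\gamma_q^*$ is half the Möbius function. The map from $E$ to $N$ is then linear and contains no material constant. **The same formula therefore gives the total size distribution of any mixture of finitely many unknown lossless dielectrics.**

We next allow errors in the spectrum. A tilde marks a second sample.

**Theorem 2.** *Let $\varepsilon$ range over a compact set of dielectric values. Let $N$ range over distributions supported in $[a_-,a_+]$, where $0<a_-<a_+$, with $1/B\le\mu_0\le B$ for some $B>1$. There are $C,\theta>0$, depending only on this class and on $I$, such that any two members with $\delta=\max_I|E-\tilde E|$ satisfy*

$$|\varepsilon-\tilde\varepsilon|+|\mu_0-\tilde\mu_0|+|\bar a-\tilde{\bar a}|+|\mathrm{PDI}-\widetilde{\mathrm{PDI}}|\le C\delta^\theta. \tag{11}$$

*The estimate fails for $\theta=1$, even when $\varepsilon$ is known.*

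*Proof.* Choose units with $a_+=1$. The constants $C$ and $\theta$ may change from line to line.

The class is compact in the weak topology of $N$. The map to spectra is continuous and, by Theorem 1, injective. Its inverse is therefore uniformly continuous. By a finite covering, it suffices to treat small $\delta$ and $\varepsilon,\tilde\varepsilon$ in an arbitrarily small neighborhood of a fixed $\varepsilon_0$.

*Two reference resonances.* At $\varepsilon_0$, draw the rays from the origin through the points (6) with $\sigma=\ell=1$. Their slopes in the $w$-plane are positive and tend to zero. The first resonance on each ray has bounded imaginary part. It also tends to infinity, because bounded regions contain finitely many resonances. It is therefore one of the simple poles (6).

By Lemmas 1 and 2, $|d\log w/d\varepsilon|$ at these poles is of exact order $1/|w|$. Choose one such resonance $z_1$ far out in the $x$-plane, and another, $z_2$, much farther out. Then $z_2/z_1$ has nonzero derivative at $\varepsilon_0$, so locally

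$$|\varepsilon-\tilde\varepsilon|\le C\,|z_2/z_1-\tilde z_2/\tilde z_1|. \tag{12}$$

*Contour integrals.* Let $z$ be either resonance. Take any $L>2|z|$ such that the circle $|x|=L$ has no resonance at $\varepsilon_0$. Choose a thin closed sector about the ray of $z$ whose resonances with $|x|\le L/a_-$ all lie on that ray.

Let $\Gamma$ be the positively oriented boundary of the part $r_0\le|k|\le L/a_-$ of this sector, with the outer arc omitted and $r_0$ small. For $\varepsilon$ near $\varepsilon_0$, every contour $a\Gamma$ with $a\in[a_-,1]$ is free of resonances and reaches at least radius $L$. Substituting $x=ka$ and closing the contour at radius $L$ gives

$$J_j:=\frac1{2\pi i}\int_\Gamma G(k)\,k^{-j-1}\,dk=\mu_j\,[D_j(\varepsilon)+O(L^{-j})]. \tag{13}$$

Here $D_j$ is the sum of residues of $W(x)x^{-j-1}$ in the sector with $0<|x|<L$. The error is uniform in $a$, and it factors out because $N$ is positive.

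Let $r\ne0$ be the residue of $W$ at $z$. As $z$ is the nearest pole in the sector, there is $\zeta<1$ with

$$D_j=r z^{-j-1}[1+O(\zeta^j)],\qquad J_j=\mu_j\,r z^{-j-1}[1+O(\zeta^j)]. \tag{14}$$

The contour $\Gamma$ is connected to $I$ through a disk about the origin and the positive axis. On a fixed neighborhood of this connected set, all functions $G$ under consideration are holomorphic and uniformly bounded.

The two-constants theorem [16] bounds a holomorphic function of modulus at most $C$, and at most $\delta$ on $I$, by $C^{1-\omega}\delta^{\omega}$. Here $\omega$ is the harmonic measure of $I$, which has a positive minimum on $\Gamma$. Consequently

$$|J_j-\tilde J_j|\le C^j\delta^\theta,\qquad j\ge1. \tag{15}$$

*The permittivity.* Superscripts distinguish the two resonances. By (14), the unknown moments cancel in the ratio

$$\frac{J^{(1)}_{j+1}J^{(2)}_j}{J^{(1)}_jJ^{(2)}_{j+1}}=\frac{z_2}{z_1}\,[1+O(\zeta^j)].$$

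Since $\mu_j\ge a_-^j/B$, we have $|J_j|\ge C^{-j}$ for large $j$. Equations (12) and (15) give $|\varepsilon-\tilde\varepsilon|\le C\zeta^j+C^j\delta^\theta$ whenever the right side is small. Taking $j$ to be a small multiple of $\log(1/\delta)$ yields $|\varepsilon-\tilde\varepsilon|\le C\delta^\theta$.

*The moments.* The contour representation of $D_j$ gives $|D_j(\varepsilon)-D_j(\tilde\varepsilon)|\le C^j|\varepsilon-\tilde\varepsilon|$. Put $Z=2|z_1(\varepsilon_0)|$. From (13)–(15) we obtain, for large $j$,

$$|\mu_j-\tilde\mu_j|\le C^j\delta^\theta+C(Z/L)^j. \tag{16}$$

To reach the low moments, let $s\in\{0,1,2\}$ and let $K$ be a large integer. On the circle $|a-1|=1-a_-/2$ we have $|a^{s-K}|\le(2/a_-)^K$. Take the Taylor polynomial of $a^{s-K}$ about $a=1$ of degree $\lambda K$, and multiply it by $a^K$. For an integer $\lambda$ depending only on $a_-$, Cauchy's estimates give

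$$\max_{[a_-,1]}\Big|a^s-\sum_{j=K}^{(\lambda+1)K}d_ja^j\Big|\le C2^{-K},\qquad\sum_j|d_j|\le C_0^K.$$

The constant $C_0>1$ depends only on $a_-$, so we may fix $L\ge2C_0Z$ from the start. Then (16) gives

$$|\mu_s-\tilde\mu_s|\le C2^{-K}+C^K\delta^\theta.$$

Taking $K$ to be a small multiple of $\log(1/\delta)$ bounds the errors of $\mu_0,\mu_1,\mu_2$ by $C\delta^\theta$. This implies (11), because the square root in the PDI at worst halves the exponent.

*Failure of a linear bound.* Fix $\varepsilon$, and perturb the uniform distribution of unit mass by a small multiple of a continuous density $g$. If (11) held with $\theta=1$, then

$$\Big|\int(a-\bar a)\,g\,da\Big|\le C\max_{k\in I}\Big|\int W(ka)\,g\,da\Big|.$$

The Hahn–Banach and Riesz theorems would provide a finite signed measure $\Omega$ with $a-\bar a=\int_IW(ka)\,d\Omega(k)$ on $[a_-,a_+]$. Both sides are analytic on $[0,\infty)$. At $a=0$ the right side vanishes and the left side does not, a contradiction. ∎

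Finally, we admit dispersion. Any finite sum of Debye and Lorentz terms on a background permittivity greater than one is covered, and the number of terms need not be known.

**Theorem 3.** *Let $\varepsilon(k)$ be a rational function with real limit $\varepsilon_\infty>1$ at infinity and $\operatorname{Im}\varepsilon\ge0$ on $I$. Let $N$ contain finitely many radii, of unknown number. Then the spectrum on $I$ uniquely determines $N$ and the function $\varepsilon(k)$.*

*Proof.* Now $G$ is a finite sum of terms $F(ka;\varepsilon(k))+\overline{F(\bar ka;\varepsilon(\bar k))}$. It is meromorphic outside the finite set where $\varepsilon(k)$ or $\varepsilon(\bar k)$ equals $0$, $-1$ or $\infty$. The data therefore determine $G$ for large $|k|$.

There $\varepsilon(k)\to\varepsilon_\infty$. The estimates in the proof of Lemma 2 are locally uniform in $\varepsilon$, so the pole positions and residues are those stated for $\varepsilon_\infty$. Equations (9) and (10), with $\beta_\sigma=0$, give $N$.

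Consider the poles with $\operatorname{Im}\kappa\to\pi/(ca_{\max})$. They belong to the largest spheres and have $\ell=1$. Thus $\sigma=1$ for even $n$ and $\sigma=2$ for odd $n$, and

$$ca_{\max}\operatorname{Re}\kappa=2p_0\nu+\log R_\sigma(\varepsilon_\infty)+o(1).$$

The gaps between successive values tend alternately to $2p_0+\log\rho$ and $2p_0-\log\rho$. By (5), these limits are positive and unequal, and $\rho$ is strictly increasing in $\varepsilon_\infty$. The gaps therefore determine $\varepsilon_\infty$. They also identify the poles $k_n$ with $\sigma=1$ as those that begin a short gap. The positions of these poles then give their indices $n$.

Each such pole satisfies $X_{n,1}(ik_na_{\max};\varepsilon(k_n))=1$. By (8), the map $\varepsilon\mapsto X_{n,1}(ik_na_{\max};\varepsilon)$ converges near $\varepsilon_\infty$ to $R_1(\varepsilon)/R_1(\varepsilon_\infty)$, which has nonzero derivative. For large $n$ the map is thus injective on a fixed disk about $\varepsilon_\infty$. This determines $\varepsilon(k_n)$ at infinitely many points, and hence the rational function. ∎

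## 4 Discussion

Theorem 1 removes the three requirements of the method in [1]: the known index, the Gaussian distribution and the visible first maximum. It also replaces two size parameters by the whole distribution. The constant indices used there for polystyrene and polyethylene, including their absorption, satisfy its hypothesis. Compared with the joint fit in [10], no concentration measurement or distribution model is needed, and uniqueness is global.

Finite resolution is covered by Theorem 2. The second derivative of $E$ is uniformly bounded over the class, so averaging and sampling on a small scale $\Delta k$ cause errors of order $(\Delta k)^2$. Every member of the class that fits the data within the noise level $\delta$ therefore has $\varepsilon$, $\bar a$ and PDI within $C[\delta+(\Delta k)^2]^\theta$ of the true values.

The results have three main limitations. First, we have not evaluated $C$ and $\theta$. The proof uses analytic continuation, and the exponent may be small, especially for narrow bands or weak contrast. Equation (10) is exact but is not proposed as a numerical algorithm, and we make no claim of better laboratory accuracy than [1] or [10].

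Second, Theorem 3 has no error bound and does not cover continuous distributions. With dispersion the singular segments become curves, which may disconnect the plane. Some restriction on the dispersion is unavoidable. If $\varepsilon(k)$ is arbitrary and $\partial E/\partial\operatorname{Re}\varepsilon\ne0$ on $I$, the implicit function theorem compensates any small change of $N$ by a change of $\varepsilon(k)$.

Third, the model assumes spheres and independent scattering. Irregular grains and dense packings are not covered.

## 5 Conclusions

Within Mie theory, one extinction spectrum determines the size distribution and the constant complex refractive index of a dielectric ensemble. The index, mean radius and polydispersity depend on the data with a power-law error bound. For lossless spheres the reconstruction of sizes is independent of the material, and for finite samples uniqueness persists under rational dispersion. A separate measurement of the refractive index is therefore unnecessary in principle.
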